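# Loss of hetero pairing below a critical mass ratio in a weakly interacting Fermi gas with mass imbalance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We examine whether an attractive Fermi gas with equal numbers of light and heavy atoms becomes superfluid at every mass ratio $r=m_{\rm L}/m_{\rm H}$, as the self-consistent $T$-matrix approximation (SCTMA) predicts. We regularize the contact interaction on a cubic lattice of spacing $b$ and treat the resulting model without approximation. At weak coupling the prediction fails. When $r$ is below a threshold quadratic in the interaction, no ground state has a condensate of heavy–light pairs, whatever the pair wave function. The heavy atoms form close-packed domains instead. In the weak-coupling limit followed by the dilute limit, the exact threshold for close packing is $r_{\rm c}=k_{\rm F}a_s^2/(3b)$, where $a_s$ is the scattering length. The proof rests on an expansion of the energy of a gapless Fermi sea in an arbitrary configuration of heavy atoms, with a remainder proportional to the surface area of the configuration rather than its volume.

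## I. Introduction

Fermi mixtures such as $^6$Li-$^{40}$K, $^{40}$K-$^{161}$Dy, and $^6$Li-$^{53}$Cr are candidates for a superfluid whose Cooper pairs consist of different species. A basic question is whether mass imbalance alone can destroy this state when the two densities are equal.

An extended $T$-matrix approximation (ETMA) gave a vanishing transition temperature $T_{\rm c}$ at weak coupling and large mass imbalance [1]. Hanai and Ohashi traced this to a spurious mismatch of the two Fermi surfaces [2]. From numerical solutions of the SCTMA, they concluded that the transition occurs at every mass ratio and interaction strength. Pini *et al.* reproduced their $T_{\rm c}$ at unitarity [3]. The weak-coupling expansion of Baranov, Lobo, and Shlyapnikov also gives $T_{\rm c}>0$ throughout its range of validity, $r\gg(k_{\rm F}a_s)^2$ [4]. All these calculations assume a uniform mixture.

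There are signs that this assumption can fail. Collapse of the heavy component has been seen in one-dimensional simulations [5], and phase separation in dynamical mean-field theory [6]. Freericks, Lieb, and Ueltschi proved segregation for immobile heavy particles (the Falicov-Kimball model) [7], and Ueltschi extended the proof to mobile ones [8]. These theorems require strong coupling. When translated to attractive interactions, they also exclude precisely the case of equal densities. The weak-coupling analysis of Ref. [9] is confined to one dimension.

In this paper, we prove that the three-dimensional equal-density mixture segregates at weak coupling and large mass imbalance, and that this eliminates the hetero-pair condensate. We also determine the critical mass ratio for segregation in the dilute limit. Thus, although the ETMA mechanism is an artifact, the exact model does have a weak-coupling region without a hetero-superfluid ground state.

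The idea of deducing segregation from a positive surface energy is due to Refs. [7,8]. The new ingredient is an asymptotically exact formula for that energy at weak coupling, valid uniformly over all configurations.

Section II defines the model. Section III states the main result and derives its ground-state part from the surface-energy formula, which is proved in Sec. IV. Section V treats nonzero temperature and the sharpness of the threshold. We use units with $\hbar=k_{\rm B}=b=2m_{\rm L}=1$.

## II. Formulation

We take the Hamiltonian of Ref. [2] on a periodic cubic lattice with $V=L^3$ sites,

$$
H=\sum_{p}\varepsilon_p\left(c^\dagger_{p,{\rm L}}c_{p,{\rm L}}+r\,c^\dagger_{p,{\rm H}}c_{p,{\rm H}}\right)-U\sum_x n_{x,{\rm L}}n_{x,{\rm H}},
\tag{1}
$$

where $\varepsilon_p=2\sum_{j=1}^3(1-\cos p_j)$ and $U>0$. The particle numbers are $N_{\rm L}=N_{\rm H}=\lfloor nV\rfloor$, and $L$ is large. The heavy kinetic energy equals $r(6N_{\rm H}+K)$, with

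$$
K=-\sum_{\langle xy\rangle}\left(c^\dagger_{x,{\rm H}}c_{y,{\rm H}}+{\rm h.c.}\right).
$$

Let $\int_p$ denote the Brillouin-zone average. The free light gas has pressure $P(\mu)=\int_p\max(\mu-\varepsilon_p,0)$, density $\nu=P'$, and density of states $\rho=P''$. The Fermi energy is defined by $\nu(\varepsilon_{\rm F})=n$. We assume $0<\varepsilon_{\rm F}<2$. Since $\varepsilon_p\le p^2$, this covers all $0<n\le0.047$.

Following Yang [10], we measure hetero pairing by

$$
\lambda=\max_\phi\langle\Delta^\dagger\Delta\rangle,\qquad 
\Delta=\sum_{x,y}\phi(x,y)\,c_{x,{\rm H}}c_{y,{\rm L}},\qquad \sum_{x,y}|\phi(x,y)|^2=1.
\tag{2}
$$

A pair condensate means that $\lambda$ is of order $V$. This definition includes the BCS, Sarma, and finite-momentum states.

A configuration of heavy atoms is specified by $w_x=n_{x,{\rm H}}\in\{0,1\}$. Its surface area $W$ is the number of bonds joining an occupied site to an empty one. With $w_q=V^{-1/2}\sum_xw_xe^{-iq\cdot x}$, one has $W=\sum_q\varepsilon_q|w_q|^2$.

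For fixed $w$, a light atom has the Hamiltonian $h=\xi-Uw$, where $\xi_p=\varepsilon_p-\mu$. We extend $w$ periodically to $\mathbb Z^3$. For one-particle operators, ${\rm Tr}$ denotes the sum of diagonal elements over one period. Equivalently, it is the trace of a $V\times V$ matrix averaged over twisted boundary conditions. The corresponding trace and Hilbert-Schmidt norms are $\|\cdot\|_1$ and $\|\cdot\|_2$.

We define the surface energy $\sigma$ by

$$
{\rm Tr}\min(h,0)=-(V-N_{\rm H})P(\mu)-N_{\rm H}P(\mu+U)+\sigma(w;\mu).
\tag{3}
$$

A twist changes only $3L^2$ bonds. The left side therefore equals the zero-temperature grand potential of the light atoms in the periodic box up to $O(L^2)$, uniformly in $w$ and $\mu$.

We also need the Lindhard function and an associated quadratic form,

$$
\chi(q)=\int_0^1ds\int_p\delta\big((1-s)\xi_p+s\xi_{p+q}\big),\qquad 
D(w)=\sum_q\left[1-\frac{\chi(q)}{\chi(0)}\right]|w_q|^2 .
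\tag{4}
$$

Note that $\chi(0)=\rho(\mu)$.

## III. Absence of hetero superfluidity and critical mass ratio

Our main result is expressed in terms of

$$
r_{\rm c}=\frac{\rho(\varepsilon_{\rm F})U^2}{12}.
\tag{5}
$$

**Theorem 1.** For each $0<\theta<1$ there is a density $n_1(\theta)>0$ with the following property. Suppose that either $n<n_1(\theta)$ or $\theta<(2-\varepsilon_{\rm F})/12$. Then there are positive constants $U_0$, $c$, and $C$, depending only on $n$ and $\theta$, such that (a) and (b) hold for $0<U<U_0$ and $0\le r\le\theta r_{\rm c}$, with $\gamma=cU^2$.

(a) Let $E_0$ be the ground-state energy. Every state satisfies

$$
\gamma\langle W\rangle\le\langle H\rangle-E_0+CL^2,\qquad \lambda\le4\langle W\rangle+28 .
\tag{6}
$$

In particular, every ground state has $\langle W\rangle=O(V^{2/3})$ and $\lambda=O(V^{2/3})$.

(b) Below a temperature $T_0(n,\theta,U)>0$, the canonical Gibbs state satisfies

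$$
\limsup_{V\to\infty}\frac{\lambda}{V}\le\frac{48T}{\gamma}\,e^{-\gamma/(4T)} .
\tag{7}
$$

(c) Conversely, fix $\theta'>1$. For any $0<\varepsilon_{\rm F}<2$, sufficiently small $U$, and $r\ge\theta' r_{\rm c}$, the ground states have $\liminf_{V\to\infty}\langle W\rangle/V>0$.

The theorem reflects a competition between two energies. The light Fermi sea penalizes the surface of the heavy component, while the heavy atoms can gain hopping energy only at that surface. The first energy is given by the following result, proved in Sec. IV.

**Theorem 2.** For $\mu$ in a compact subset of $(0,2)$ and sufficiently small $U$,

$$
\left|\sigma(w;\mu)-\tfrac12\rho(\mu)U^2D(w)\right|\le C\,U^{11/5}\ln(1/U)\,W .
\tag{8}
$$

The constant $C$ and the allowed range of $U$ are independent of $w$ and $L$.

### A. Positivity of the surface energy

We first show that, for $0<\mu<2$ and $q\neq0$,

$$
1-\frac{\chi(q)}{\chi(0)}\ge\max\left\{\frac{2-\mu}{6}\min\left(1,\frac{\varepsilon_q}{4\mu}\right),\ 1-\frac{4\mu}{\varepsilon_q}\right\}.
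\tag{9}
$$

Write $(1-s)\cos p_j+s\cos(p_j+q_j)=A_j\cos k_j$, where $k_j$ is a shift of $p_j$ and $A_j=[1-2s(1-s)(1-\cos q_j)]^{1/2}$. Put

$$
u=\frac\mu2-\sum_j(1-A_j)\le\frac12\left[\mu-s(1-s)\varepsilon_q\right].
$$

The momentum integral in Eq. (4) vanishes when $u\le0$. When $u>0$, the substitution $z_j=\sqrt{2A_j}\sin(k_j/2)$ turns it into the average over unit vectors $e$ of

$$
F=\frac{\sqrt u}{\pi^2}\prod_j(2A_j-ue_j^2)^{-1/2}.
\tag{10}
$$

From $A_j\ge1-\mu/2+u$ and $u\le\mu/2$, we have $u/A_j\le\mu/2<1$. Since $\partial u/\partial A_j=1$,

$$
\frac{\partial\ln F}{\partial A_j}\ge\frac1{2u}-\frac{2-e_j^2}{2(2A_j-ue_j^2)}\ge\frac1{2u}-\frac1{2A_j}\ge\frac{\alpha}{u},\qquad\alpha=\frac{2-\mu}4 .
$$

Integrating this while raising each $A_j$ to $1$ gives

$$
\frac{\chi(q)}{\chi(0)}\le\int_0^1ds\,\big[1-s(1-s)\varepsilon_q/\mu\big]_+^{\alpha},
$$

where $[x]_+=\max(x,0)$. For $x=s(1-s)\varepsilon_q/\mu$ we have

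$$
1-[1-x]_+^\alpha\ge\alpha\min(1,x)\ge4\alpha s(1-s)\min\left(1,\frac{\varepsilon_q}{4\mu}\right),
$$

which gives the first bound in Eq. (9). The second holds because the set of $s$ with $x<1$ has measure at most $4\mu/\varepsilon_q$.

Both $\varepsilon_q$ and $4\mu$ are at most $12$, so Eq. (9) implies

$$
D\ge\frac{2-\mu}{72}\,W .
\tag{11}
$$

### B. Kinetic energy of the heavy component

We next establish the operator inequality

$$
K\ge-\kappa D .
\tag{12}
$$

The hopping term on a bond has norm one and vanishes unless exactly one end is occupied. Hence $K\ge-W$, as used in Ref. [8], and Eq. (12) holds with $\kappa=72/(2-\mu)$. We now show that any $\kappa>6$ is allowed when $\mu$ is small enough.

Let $e_0(z)$ be the energy per site of a free Fermi sea with dispersion $\varepsilon_p-6$ and filling $z$. We claim that

$$
e_0(z)\ge-6z(1-z).
\tag{13}
$$

Since $e_0(z)=e_0(1-z)$, two ranges suffice.

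* For $1/4\le z\le1/2$, the Schwarz inequality and $\int_p(\varepsilon_p-6)^2=6$ give $|e_0|\le\sqrt{6z(1-z)}\le6z(1-z)$.
* For $z\le1/4$, note first that $\nu(4)\le1/4$. Indeed, the set $\sum_j\cos p_j>1$ and its three images under sign reversal of two cosines are disjoint. Equation (10) with $A_j=1$ remains valid for $\mu<4$ and shows that $\rho$ increases there. Thus $\nu(\mu)\le\mu/16$ for $0\le\mu\le4$, and $e_0(z)\ge-6z+8z^2$.

Now let $B$ be a cube of side $\ell$, with heavy filling $n_B$ and internal hopping $K_B$. Any fermion state in $B$ has a momentum distribution bounded by $\ell^3$, so $K_B\ge\ell^3e_0(n_B)$. This is the Li-Yau argument [11]. Each bond belongs to $\ell^2(\ell-1)$ translates of $B$, and therefore

$$
K\ge-\frac{6\ell}{\ell-1}\sum_Bn_B(1-n_B)=-\frac{6\ell}{\ell-1}\sum_q[1-J(q)]\,|w_q|^2 .
$$

Here $J(q)=|\ell^{-3}\sum_{x\in B}e^{iq\cdot x}|^2$, which obeys $0\le1-J\le\min(1,\ell^2\varepsilon_q)$.

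Fix $0<\delta<1$. If $\varepsilon_q\ge4\mu/\delta$, the second bound in Eq. (9) is at least $1-\delta$. Otherwise the first is at least $(2-\mu)\delta\varepsilon_q/(24\mu)$, which exceeds $\ell^2\varepsilon_q$ for small $\mu$. Thus $1-\chi(q)/\chi(0)\ge(1-\delta)[1-J(q)]$ for all $q$. This gives Eq. (12) with $\kappa=6\ell/[(\ell-1)(1-\delta)]$, which can be made arbitrarily close to $6$.

### C. Segregation

Choose $\mu$ so that

$$
(1-n)\nu(\mu)+n\,\nu(\mu+U)=n .
\tag{14}
$$

Then $\mu=\varepsilon_{\rm F}+O(U)$. Under either hypothesis of Theorem 1, Eq. (12) holds for small $U$ with a fixed $\kappa<6/\theta$. For $r\le\theta r_{\rm c}$, Eqs. (8) and (11) then give

$$
\sigma(w;\mu)-r\kappa D(w)\ge\gamma W,\qquad\gamma=cU^2 .
\tag{15}
$$

The light-atom part of $H$, including the interaction, commutes with $w$ and is bounded below by means of Eq. (3). Hence

$$
H\ge Ve_{\rm seg}+\sigma+rK-CL^2\ge Ve_{\rm seg}+\gamma W-CL^2,
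\tag{16}
$$

where

$$
e_{\rm seg}=(\mu+6r)n-(1-n)P(\mu)-nP(\mu+U).
$$

For an upper bound, pack the heavy atoms into a slab. Fill the standing waves of the light atoms up to kinetic energy $\mu+U$ inside the slab and $\mu$ outside. By Eq. (14), the particle number is correct after adding or removing $O(L^2)$ atoms. Thus $E_0\le Ve_{\rm seg}+CL^2$, which proves the first inequality in Eq. (6).

### D. Pair correlations

Write $\Delta=\sum_xc_{x,{\rm H}}\,l_x$, with $l_x=\sum_y\phi(x,y)c_{y,{\rm L}}$, so that $\sum_x\|l_x\|^2=1$. Let $\Pi_x$ project onto configurations in which all six neighbors of $x$ contain heavy atoms. Define $d_x=c_{x,{\rm H}}\Pi_x$ and $\Delta_1=\sum_xd_xl_x$.

For a normalized vector $\Psi$, the Schwarz inequality gives

$$
\|(\Delta-\Delta_1)\Psi\|^2\le\sum_x\langle w_x(1-\Pi_x)\rangle\le\langle W\rangle,\qquad
\|\Delta_1^\dagger\Psi\|^2\le\sum_x\langle(1-w_x)\Pi_x\rangle\le\langle W\rangle .
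$$

In addition,

$$
[\Delta_1^\dagger,\Delta_1]=\sum_{x,y}l_x^\dagger\{d_x^\dagger,d_y\}l_y-\sum_{x,y}\{l_x^\dagger,l_y\}\,d_yd_x^\dagger .
$$

The last sum is nonnegative, because $\{l_x^\dagger,l_y\}$ is a Gram matrix. The anticommutator $\{d_x^\dagger,d_y\}$ has norm at most $2$ and vanishes unless $|x-y|\le1$. Hence $[\Delta_1^\dagger,\Delta_1]\le14$, and

$$
\|\Delta\Psi\|^2\le2\langle W\rangle+2\left(\langle W\rangle+14\right).
$$

The bound extends to mixed states by linearity. This proves Theorem 1(a), given Theorem 2.

## IV. Surface energy of the light component

The leading term in Eq. (8) is the familiar Ruderman-Kittel interaction [12]. The difficulty lies in the remainder. Second-order perturbation theory for a Fermi sea has been justified for a potential of fixed shape [13], but here the domains can be arbitrarily large. An error proportional to their volume would overwhelm the surface term at any fixed $U$.

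In this section, $C$ denotes constants independent of $w$, $L$, $U$, and the frequency $y$. We put $\mathcal L=\ln(1/U)$ and

$$
R=\frac{y}{y+ih},\qquad G_y=\frac{y}{y+i\xi}\qquad(y>0).
$$

Both operators have norm at most one. For an expression $X$ depending on $w$, let $X^{(1)}$ and $X^{(0)}$ be its values for $w\equiv1$ and $w\equiv0$. With $\bar w=1-w$, define its surface part by

$$
\mathcal S[X]={\rm Tr}\big(X-wX^{(1)}-\bar wX^{(0)}\big).
$$

This functional is linear and cyclic, and $\mathcal S[1]=\mathcal S[h]=0$.

For real $x$ and integer $k\ge1$,

$$
\int_0^\infty\left\{1-{\rm Re}\left(\frac{y}{y+ix}\right)^k\right\}dy=\frac{k\pi|x|}{2}.
$$

To check this, expand in powers of $ix/(y+ix)$. Every power beyond the first has a purely imaginary integral. Taking $k=20$, we obtain

$$
\sigma=\frac1{20\pi}\int_0^\infty{\rm Re}\,\mathcal S[R^{20}]\,dy .
\tag{17}
$$

### A. A bound valid at all frequencies

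Let $X$ be a fixed finite product of factors $R$, $w$, and smooth periodic functions $f(p)$. We claim that, for every real $\mu$,

$$
|\mathcal S[X]|\le CW .
\tag{18}
$$

Direct multiplication gives

$$
R-wR^{(1)}-\bar wR^{(0)}=-\frac iyR\,[\xi,w]\,\big(R^{(1)}-R^{(0)}\big).
$$

The left side has norm at most $3$. The right side has rank at most $2W$ for each twist. Its trace norm is therefore at most $6W$. The commutators $[w,R^{(0)}]$ and $[w,R^{(1)}]$ likewise have rank at most $2W$ and bounded norm.

Next expand $f=\sum_df_dT_d$ in lattice translations, with rapidly decreasing coefficients. For each $d$ there are sets $S,S'$ such that

$$
[T_d,w]=1_S[T_d,w]1_{S'},\qquad |S|=|S'|=\sum_x|w_{x+d}-w_x|\le|d|_1W .
\tag{19}
$$

Here $1_S$ is the projection onto $S$, and sites are counted per period. Thus $\|[f,w]\|_1\le CW$.

Up to errors of trace norm $CW$, each factor $Y$ of $X$ can now be replaced by $wY^{(1)}+\bar wY^{(0)}$, and $w$ can be commuted through $Y^{(0)}$ and $Y^{(1)}$. This proves Eq. (18).

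### B. High frequencies

For $y\ge2U$, the series $R=\sum_j(iU/y)^jG_y(wG_y)^j$ converges. Orders zero and one do not contribute to $\mathcal S[R^{20}]$. At order $j\ge2$ there are $\binom{j+19}{19}$ terms of the form

$$
(iU/y)^j\left[{\rm Tr}\,wG_y^{n_1}wG_y^{n_2}\cdots wG_y^{n_j}-{\rm Tr}\,wG_y^{j+20}\right],\qquad\sum_in_i=j+20 .
$$

Remove the factors $w$ after the first, one at a time from the left. Each resulting difference contains a product $(wG_y^m\bar w)(\bar wG_y^{m'}w)$. Since $\|[w,\xi]\|_2^2=2W$, we have $\|wG_y^m\bar w\|_2\le m\sqrt{2W}/y$. The square bracket is thus at most $2j(j+20)^2W/y^2$ in modulus. Summing over $j$,

$$
\left|\mathcal S[R^{20}]-U^2\Phi(y)\right|\le CU^3y^{-5}W,\qquad|\Phi(y)|\le Cy^{-4}W,
\tag{20}
$$

where the second-order coefficient $\Phi$ is independent of $U$. This estimate also holds for every real $\mu$.

### C. Reduction to momentum-changing processes

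The series fails for $y\lesssim U$ because of repeated forward scattering. A Ward identity removes these processes from the trace. It is related to the commutator trace identities of Harrell and Stubbe [14].

Let $\partial_jX=-i[x_j,X]$. This operation acts as $\partial/\partial p_j$ on functions of momentum and annihilates $w$. Hence $\partial_jR=-(i/y)Rv_jR$, where $v_j=2\sin p_j$. Every diagonal element of $\partial_jX$ in the site basis vanishes.

For a smooth periodic vector field $\mathbf a(p)$, the identity $\sum_j{\rm Tr}\,\partial_j(a_jR^{k-1})=0$ reads

$$
\sum_j\sum_{l=1}^{k-1}{\rm Tr}\,a_jR^lv_jR^{k-l}=-iy\,{\rm Tr}\,({\rm div}\,\mathbf a)R^{k-1}.
$$

Using cyclicity and $[a_j,v_j]=0$, we rewrite it as

$$
(k-1){\rm Tr}\,(\mathbf a\cdot\mathbf v)R^k=-iy\,{\rm Tr}\,({\rm div}\,\mathbf a)R^{k-1}-\frac12\sum_{j}\sum_{l=1}^{k-1}{\rm Tr}\,[a_j,R^l][v_j,R^{k-l}].
\tag{21}
$$

The last sum vanishes for uniform $w$.

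Since $\mathbf v\ne0$ on the Fermi surface, every smooth $f$ has the smooth decomposition

$$
f=\mathbf a\cdot\mathbf v+g\,\xi^{10},\qquad g=\frac{f}{|\mathbf v|^2+\xi^{10}},\qquad \mathbf a=g\mathbf v .
\tag{22}
$$

To estimate the second part, write $\mathcal S[g\xi^{10}R^k]=\mathcal S[g\xi^5R^k\xi^5]$. The difference $\xi^5-h^5$ is $U$ times a polynomial in $\xi$, $w$, and $U$. Also, $hR=-iy(1-R)$, so $h^5R^5=(-iy)^5(1-R)^5$. Equation (18) therefore gives

$$
|\mathcal S[g\xi^{10}R^k]|\le C(y^5+U)^2W\qquad(10\le k\le20).
$$

Together with Eq. (21) and $\|[f,R^l]\|_2\le l\|[f,R]\|_2$, this yields

$$
|\mathcal S[fR^k]|\le y\,|\mathcal S[({\rm div}\,\mathbf a)R^{k-1}]|+C\sum_j\|[a_j,R]\|_2\|[v_j,R]\|_2+C(y^5+U)^2W .
$$

Start from $f=1$ and $k=20$, iterate ten times, and bound the remaining trace by Eq. (18). For $y\le U^{1/5}$, the result is

$$
|\mathcal S[R^{20}]|\le CQ(y)+CU^2W,\qquad Q(y)=\sum_f\|[f,R]\|_2^2 .
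\tag{23}
$$

The sum runs over the $v_j$ and the finitely many $a_j$ generated by the iteration. These functions depend only on $\mu$ and $p$.

### D. Use of the Fermi-surface curvature

For small $\eta$ and $q\in[-\pi,\pi]^3$,

$$
\int_p|G_\eta(p)|^2\le C\eta,\qquad\int_p|G_\eta(p)|^2|G_\eta(p+q)|^2\le C\eta^2/|q| .
\tag{24}
$$

The first bound holds because $\rho$ is bounded near $\mu$.

For the second, fix $0<\delta_0<2-\mu$. Momenta with $|\xi_p|>\delta_0$ or $|\xi_{p+q}|>\delta_0$ contribute at most $C\eta^2$. For the others, all $|p_j|$ and $|p_j+q_j|$ are at most some $p_0<\pi/2$. We may then use $s_j=\sin(p_j+q_j/2)$ as variables on the cube $|s_j|\le\sin p_0$, with a bounded Jacobian. In these variables,

$$
\xi_{p+q}-\xi_p=4\sum_js_j\sin\frac{q_j}2,\qquad
\xi_{p+q}+\xi_p={\rm const}-4\sum_j\sqrt{1-s_j^2}\,\cos\frac{q_j}2 .
$$

The difference is linear, with a gradient of length at least $4|q|/\pi$. The sum has Hessian at least $c_0=4\cos p_0$.

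On each plane where the difference is constant, use polar coordinates about the minimum of the sum in the cube. The radial derivative of the sum is at least $c_0$ times the radius. The area on which the sum lies in an interval $I$ is therefore at most $2\pi|I|/c_0$. It follows that the joint density of $(\xi_p,\xi_{p+q})$ in this region is at most $C/|q|$, which proves Eq. (24).

Next, Eq. (19) gives $\sum_q4\sin^2(q_jd/2)|w_q|^2\le dW$ for positive integers $d$. Divide by $d^2$ and sum over $d\le1/\eta$. Using $\sin^2(q_jd/2)\ge(q_jd/\pi)^2$ for $d\le\pi/|q_j|$, we find

$$
\sum_q|w_q|^2\min(|q|,|q|^2/\eta)\le C\ln(1/\eta)\,W .
$$

Since $|f(p+q)-f(p)|\le C|q|$, Eq. (24) now gives

$$
\|G_\eta[f,w]G_\eta\|_2^2\le C\sum_q|w_q|^2|q|^2\min(\eta,\eta^2/|q|)\le C\eta^2\ln(1/\eta)\,W .
$$

Set $\eta=y+U$. From $G_\eta^{-1}=(\eta+ih+iUw)/\eta$, both $RG_\eta^{-1}$ and $G_\eta^{-1}R$ have norm at most $2$. The identity

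$$
[f,R]=\frac{iU}{y}R\,[f,w]\,R
\tag{25}
$$

therefore yields, for $y\le U^{1/5}$,

$$
Q(y)\le CU^2\left(1+\frac Uy\right)^2\ln\left(\frac1{y+U}\right)W .
\tag{26}
$$

### E. Low frequencies

Equation (26) is insufficient near $y\sim U^2$. There we must exclude an accumulation of low-energy states at the surface. For a set of sites $S$, define

$$
\mathcal N_S(y)=\|R1_S\|_2^2=\|1_SR\|_2^2={\rm Tr}\,1_S\frac{y^2}{y^2+h^2}={\rm Re}\,{\rm Tr}\,1_SR .
$$

This quantity increases with $y$. Comparison with $G_\eta$ and the first bound in Eq. (24) give $\mathcal N_S(y)\le CU|S|$ for $y\le U$.

To improve this, take $\mathbf a$ and $g$ from Eq. (22) with $f=1$. The local identity $\sum_j{\rm Tr}\,1_S\,\partial_j(a_jR)=0$ gives

$$
{\rm Tr}\,1_SR^2={\rm Tr}\,1_S\Big\{-iy\,{\rm div}\,\mathbf a+g\xi^{10}R+\sum_ja_j[v_j,R]\Big\}R .
$$

We apply the Schwarz inequality, $\|\xi R\|\le y+U$, and Eq. (26). For $y\le U$,

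$$
|{\rm Tr}\,1_SR^2|\le C\big(U|S|^{1/2}+Q^{1/2}\big)(U|S|)^{1/2}\le C\,\frac{U^{5/2}\mathcal L^{1/2}}{y}\,(|S|+W).
$$

Now $\partial_y(y^{-1}{\rm Tr}\,1_SR)=-y^{-2}{\rm Tr}\,1_SR^2$. Integrating from $U^{5/4}$ to $U$, and then using monotonicity, we obtain

$$
\mathcal N_S(y)\le CU^{5/4}\mathcal L^{1/2}(|S|+W)\qquad(y\le U^{5/4}).
\tag{27}
$$

Equation (19) implies $\|R[T_d,w]R\|_1\le(\mathcal N_S\mathcal N_{S'})^{1/2}$. We sum over $d$, insert the result into Eq. (25), and use $\|[f,R]\|_2^2\le2\|f\|\,\|[f,R]\|_1$. This gives

$$
Q(y)\le C\,\frac{U^{9/4}\mathcal L^{1/2}}{y}\,W\qquad(y\le U^{5/4}).
\tag{28}
$$

### F. Completion of the proof

The estimates above control the following contributions to $W^{-1}\int|\mathcal S[R^{20}]|\,dy$.

| Frequency range | Equations used | Bound, up to a constant |
|---|---|---|
| $0<y<U^3$ | (18) | $U^3$ |
| $U^3<y<U^{5/4}$ | (23), (28) | $U^{9/4}\mathcal L^{3/2}$ |
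| $U^{5/4}<y<U$ | (23), (26) | $U^{11/4}\mathcal L$ |
| $U<y<U^{1/5}$ | (23), (26) | $U^{11/5}\mathcal L$ |

For $y>U^{1/5}$, Eq. (20) lets us replace $\mathcal S[R^{20}]$ by $U^2\Phi(y)$, with an integrated error $CU^{11/5}W$.

To bound $\Phi$ at small $y$, apply Eqs. (20), (23), and (26) at the auxiliary coupling $U=y^5$. This gives $|\Phi(y)|\le C\ln(1/y)W$. We may therefore extend the integral of $\Phi$ down to zero, obtaining

$$
\sigma=\frac{U^2}{20\pi}\int_0^\infty{\rm Re}\,\Phi(y)\,dy+O\big(U^{11/5}\mathcal L\,W\big).
\tag{29}
$$

It remains to evaluate the integral. Consider the smooth function

$$
\zeta_\delta(x)=\frac x2-\frac1{20\pi}\int_\delta^\infty\left\{1-{\rm Re}\left(\frac y{y+ix}\right)^{20}\right\}dy .
$$

The coefficient of $U^2$ in $\mathcal S[\zeta_\delta(h)]$ is $(20\pi)^{-1}\int_\delta^\infty{\rm Re}\,\Phi\,dy$. By ordinary second-order perturbation theory, it also equals

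$$
\frac12\sum_q|w_q|^2\int_0^1ds\int_p\left[\zeta_\delta''\big((1-s)\xi_p+s\xi_{p+q}\big)-\zeta_\delta''(\xi_p)\right].
$$

Here $-\zeta_\delta''(x)=-\delta^{-1}\zeta_1''(x/\delta)$, and $-\zeta_1''$ is bounded, decays as $|x|^{-22}$, and has integral one. It is thus an approximate delta function. By Eq. (10), the densities of the arguments of $\zeta_\delta''$ are continuous near zero and bounded there uniformly in $s$. The limit $\delta\to0$ is therefore $\frac12\sum_q[\chi(0)-\chi(q)]|w_q|^2=\frac12\rho(\mu)D$. This proves Theorem 2.

## V. Phase diagram at weak coupling

### A. Nonzero temperature

We first need the continuity of $\sigma$ in $\mu$. Since $\partial_\mu R^{20}=(20i/y)R^{21}$, Eq. (18) shows that $\mathcal S[R^{20}]$ changes by at most $CW|\mu-\mu'|/y$ between $\mu$ and $\mu'$. By Eqs. (18) and (20), the change is also at most $CW\min(1,y^{-4})$. Inserting the geometric mean of these bounds into Eq. (17) gives

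$$
|\sigma(w;\mu)-\sigma(w;\mu')|\le C|\mu-\mu'|^{1/2}W
\tag{30}
$$

for all real $\mu$ and $\mu'$.

Let $\mu_T$ solve Eq. (14) with the thermal densities. Let $f_{\rm seg}$ be $e_{\rm seg}$ evaluated with $\mu_T$ and the thermal pressures. As $T\to0$, $\mu_T\to\mu$.

At fixed $w$, the thermal grand potential of the light atoms is an average of the zero-temperature one over chemical potentials $\mu'$, with weight $[4T\cosh^2((\mu'-\mu_T)/2T)]^{-1}$. By Eq. (30), its surface part is at least $\sigma(w;\mu)-\gamma W/2$ when $T$ is small. Equations (12) and (15) then bound the canonical many-body trace:

$$
{\rm tr}\,e^{-(H-\gamma W/4)/T}\le e^{-(Vf_{\rm seg}-CL^2)/T}\sum_we^{-\gamma W/(4T)} .
$$

The surface bonds determine $w$ up to $w\to1-w$, so the last sum is at most $2(1+e^{-\gamma/(4T)})^{3V}$.

On the other hand, the slab trial state with thermal light atoms gives ${\rm tr}\,e^{-H/T}\ge e^{-[Vf_{\rm seg}+o(V)]/T}$. The Peierls-Bogoliubov inequality now yields

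$$
\frac{\gamma\langle W\rangle}{4T}\le\ln\frac{{\rm tr}\,e^{-(H-\gamma W/4)/T}}{{\rm tr}\,e^{-H/T}}\le3Ve^{-\gamma/(4T)}+o(V).
$$

Together with $\lambda\le4\langle W\rangle+28$, this proves Theorem 1(b).

### B. Sharpness of the threshold

Move $\delta V$ heavy atoms from the slab into the lowest standing waves of the outer region, and readjust the two light Fermi seas. As $\delta\to0$, each transferred atom lowers its kinetic energy by $6r$ and acquires the Hartree energy $-U\nu(\mu)$. Shrinking the slab costs $P(\mu+U)-P(\mu)$ per site. The shift of $\mu$ has no first-order effect, because Eq. (14) makes $e_{\rm seg}$ stationary. The energy density thus changes by

$$
\delta\left[P(\mu+U)-P(\mu)-U\nu(\mu)-6r\right]+o(\delta)=6\delta\left[r_{\rm c}-r+O(U^3)\right]+o(\delta).
\tag{31}
$$

For $r\ge\theta' r_{\rm c}$ and small $U$, $E_0$ therefore lies below $Ve_{\rm seg}$ by an amount of order $V$. However, $\sigma\ge0$ and $K\ge-W$, so the first inequality in Eq. (16) gives $H\ge Ve_{\rm seg}-rW-CL^2$. Hence $\langle W\rangle$ must be of order $V$, which proves Theorem 1(c).

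Parts (a) and (c) together locate the threshold for close packing, up to a factor that tends to one when $U\to0$ and then $n\to0$. In this limit, $\rho(\varepsilon_{\rm F})\simeq k_{\rm F}b/(4\pi^2)$ and $U\simeq4\pi|a_s|/b$. Equation (5) becomes

$$
\left(\frac{m_{\rm L}}{m_{\rm H}}\right)_{\rm c}\simeq\frac{k_{\rm F}a_s^2}{3b}.
\tag{32}
$$

### C. Comparison with theories of the uniform mixture

The Thouless criterion used in Refs. [1–3] tests a uniform normal state against infinitesimal pairing. It cannot detect a state of lower energy with a very different density distribution.

A local test of density stability also misses Eq. (32). In the Hartree approximation, the uniform mixture becomes locally unstable only at $r=U^2\rho^2\simeq(k_{\rm F}a_s/\pi)^2$. The threshold $r_{\rm c}$ is larger by the factor $\pi^2/(3k_{\rm F}b)\gg1$.

For the same reason, the window $(k_{\rm F}a_s)^2\ll r\le\theta r_{\rm c}$ lies inside the range where the expansion of Ref. [4] is controlled. In this window, Theorem 1 shows that the uniform superfluid is not the ground state of Eq. (1). It may still be metastable.

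## VI. Summary

We have shown that an equal-density attractive Fermi mixture need not have a hetero-superfluid ground state. For the lattice-regularized contact interaction at weak coupling, a sufficiently heavy but mobile component forms close-packed domains. The largest heavy–light pair occupation is then $O(V^{2/3})$. The conclusion of Ref. [2] that superfluidity survives every mass imbalance therefore does not carry over from the SCTMA to this exact model. The threshold for close packing is given asymptotically by Eq. (32). Setting $r=0$ also proves segregation in the three-dimensional Falicov-Kimball model at arbitrarily weak coupling, for the densities considered here.

The result has three limitations. First, $U$ must be small at fixed density, and we have not evaluated $U_0$. We make no claim about unitarity or about $^6$Li-$^{40}$K. Second, the threshold depends on the short-distance length $b$, and the limit $b\to0$ at fixed $a_s$ is outside the theorem. Some such length is needed in any case when $m_{\rm H}/m_{\rm L}>13.6$, because of the Efimov effect [3,4]. Third, Eq. (7) forces the condensate density to vanish exponentially as $T\to0$, but does not exclude a re-entrant condensate at nonzero temperature.

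Proving superfluidity above $r_{\rm c}$, and following the boundary toward unitarity, remain problems for future work.
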